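\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\BF}{\mathbb F}
\newcommand{\BG}{\mathbb G}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CE}{\mathcal E}
\newcommand{\CH}{\mathcal H}
\newcommand{\CI}{\mathcal I}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CR}{\mathcal R}
\newcommand{\CT}{\mathcal T}
\newcommand{\ov}{\overline}
\newcommand{\sm}{\smallsetminus}
\newcommand{\der}{\mathrm{der}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\vt}{\vartheta}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
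\numberwithin{equation}{section}

\begin{document}

\title[Symmetric spaces over a finite ring by counting]{A counting proof of the multiplicity formula for symmetric spaces over a finite ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Nie recently computed the multiplicity of the trivial representation of a symmetric subgroup in a deep level Deligne-Lusztig representation, extending a theorem of Lusztig. We give a short proof of their formula by counting points modulo a large prime. The argument treats all depths together and does not rely on Lusztig's theorem.
\end{abstract}

\maketitle

\section{Introduction}

The cohomological induction of Deligne and Lusztig \cite{DL76} was carried over from finite fields to finite local rings in \cite{Lu79} and \cite{Lu04}. The resulting deep level Deligne-Lusztig representations are closely tied to supercuspidal types, see \cite{Nie24}. Their invariants under a symmetric subgroup were determined by Lusztig \cite{Lu90} over a finite field, and by Liu and Nie \cite{LN26} over a truncated polynomial ring. This note gives a shorter and more elementary proof of the theorem of Liu and Nie.

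\subsection{The main result}
Let $q$ be odd and let $\CO_r=\BF_q[\varpi]/(\varpi^{r+1})$ with $r\ge0$. Fix a connected reductive group $G$, an involution $\theta$ of $G$ and a maximal torus $T\subseteq G$, all defined over $\BF_q$. As in \cite{LN26}, let $\phi$ be a character of $T(\CO_r)$ which has a Howe factorization, and let $\CR_{T_r}^{G_r}(\phi)$ be the virtual representation of $G(\CO_r)$ constructed in \cite{Nie24}.

Suppose that $w\in G(\BF_q)$ and that $\theta_w=\Ad(w)\theta\Ad(w)\inv$ preserves $T$. Then $w$ determines a set of roots $\Psi_w$, see \S\ref{subsec:statement}. Let $n_w$ be the number of these roots. Their product is a quadratic character $\epsilon_w$ of $T^{\theta_w}(\CO_r)$. Write $\Theta_\phi$ for the set of those $w$ for which $\phi$ restricts to $\epsilon_w$.

\begin{theorem}[Liu--Nie; cf.\ Theorem \ref{formula}]\label{main}
The multiplicity of the trivial representation of $G^\theta(\CO_r)$ in $\CR_{T_r}^{G_r}(\phi)$ is
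\[
\langle\CR_{T_r}^{G_r}(\phi),1\rangle_{G^\theta(\CO_r)}=\sum_{w\in T(\BF_q)\backslash\Theta_\phi/G^\theta(\BF_q)}(-1)^{n_w}.
\]
\end{theorem}

The proof in \cite{LN26} uses Green functions to pass to an auxiliary group in which the symmetric subgroup is connected. It then stratifies a quotient of the Deligne-Lusztig variety. Vanishing theorems, affine fibrations and a computation with local systems reduce each stratum to depth zero, where an Euler characteristic from \cite{Lu90} completes the argument.

We use instead that both sides are integers, so that it is enough to compare them modulo a large prime $\ell$. For a suitable extension $\BF_Q$ of $\BF_q$ with $Q\equiv1\bmod\ell$, the multiplicity is congruent to the trace of an intertwining operator, composed with Frobenius, on a space of functions on the $\BF_Q$-points of the symmetric space. The operator is a product of rank one operators. Modulo $\ell$ each factor is triangular, and its diagonal entries are $1$, Gauss sums or Jacobi sums, all congruent to explicit signs. The trace can then be read off.

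Cohomology enters only through the Lefschetz trace formula and the integrality of Lefschetz numbers. The other tools are the structure theory of reductive groups, Lang's theorem and the classical identities for Gauss sums. No result of \cite{LN26} or \cite{Lu90} is used, so the case $r=0$ is proved along with the rest.

\smallskip

Several ideas come from earlier work. The passage from point counts to intertwining operators is Shintani descent \cite{Sh76}, in the form developed by Asai \cite{As83} and Digne and Michel \cite{DM85}. For $r=0$ our function spaces are versions of the Hecke modules of \cite{LV83} and \cite{MS98}. Their triangular shape at $q=1$ goes back to Barbasch and Vogan \cite{BV83}, and Dagan \cite{Da26} has used it to find necessary conditions for distinction. Lemma \ref{intertwining} adapts the intertwining arguments of Roche \cite{Ro98} and Yu \cite{Yu01}, and its application to involutions follows Springer \cite{Sp85} and Hakim and Murnaghan \cite{HM08}. The variety whose points we count is modelled on those in \cite{Lu90} and \cite{LN26}, and our quadratic Gauss sum is the trace of Frobenius on the Artin-Schreier complex of \cite{LN26}. For other approaches to periods when $r=0$, see Reeder \cite{Re07}, who also varies the ground field, and Shi \cite{Shi26}.

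\subsection{Structure of the paper}
Notation and basic facts are set up in \S\ref{sec:sym} and \S\ref{sec:DL}. In \S\ref{sec:formula} we deduce the multiplicity formula from a congruence between two traces, Proposition \ref{key}. The function spaces in that congruence are identified in \S\ref{sec:restriction}, and the congruence is proved in \S\ref{sec:key} by a calculation in $\SL_2$.

\section{Involutions and the symmetric quotient}\label{sec:sym}

Let $k=\ov\BF_q$, of characteristic $p\ne2$, and let $\CO=k[\varpi]/(\varpi^{r+1})$. We write $F$ for the Frobenius map over $\BF_q$.

\subsection{The group $G_r$}
For a closed subgroup $M\subseteq G$ put $M_r=M(\CO)$, an algebraic group over $k$. For real $s\ge0$ let $M_{s:r}$ and $M_{s+:r}$ consist of the elements which are trivial modulo $\varpi^{\lceil s\rceil}$ and $\varpi^{\lfloor s\rfloor+1}$ respectively. Then $M_r=M_{0+:r}\rtimes M_0$ with $M_0=M(k)$. Reduction modulo $\varpi$ is written $x\mapsto\bar x$.

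Let $\Phi$ be the root system of $(G,T)$, and let $\Phi_M$ be the set of roots of a subgroup $M\supseteq T$. We parametrize the root subgroups by $u_\alpha:\BG_a\to U^\alpha$, in such a way that $u_\alpha$, $u_{-\alpha}$ and $\alpha^\vee$ come from a homomorphism $\varphi_\alpha:\SL_2\to G$ as usual. The group $G_{0+:r}$ is the product of $T_{0+:r}$ and the $U^\alpha_{0+:r}$, in any order and with uniqueness of expression.

\subsection{Involutions}
We work in $G_r\rtimes\langle\theta\rangle$. An \emph{involution} will mean an element of order two in the coset $G_r\theta$; it acts on $G_r$ by conjugation. A unipotent element $y\in G_r$ has odd order, so it has a unique square root $y^{1/2}$ among its powers. If $\vt_1,\vt_2$ are involutions and $y=\vt_1\vt_2$ is unipotent, then $\vt_2$ inverts $y$, and hence
\begin{equation}\label{dihedral}
\vt_1=y^{1/2}\,\vt_2\,y^{-1/2}.
\end{equation}
Let $\CN$ be the set of elements of $G_0\theta$ normalizing $T$. For any Borel subgroup $B=TU$, the Bruhat decomposition gives
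\begin{equation}\label{bruhat}
\CN\cap U_0\nu U_0=\{\nu\}\qquad(\nu\in\CN).
\end{equation}

Put $H=G_r^\theta$ and $Y=G_r/H^\circ$. For $\gamma=gH^\circ\in Y$ put $\theta_\gamma=\theta_g=g\theta g\inv$. The stabilizer of $\gamma$ in $G_r$ is $(G_r^{\theta_\gamma})^\circ$. Define
\[
\Theta_{T_r}=\{w\in G_r;\ \theta_w(T_r)=T_r\},\qquad Z=\Theta_{T_r}/H^\circ\subseteq Y.
\]

\begin{lemma}\label{basic}
{\rm(a)} If $\gamma\in Z$, then $\bar\theta_\gamma\in\CN$, the element $t=(\theta_\gamma\bar\theta_\gamma)^{1/2}$ lies in $T_{0+:r}$, and $\theta_\gamma=t\bar\theta_\gamma t\inv$.

{\rm(b)} If $\gamma\in Y$, then every unipotent element of $G_r^{\theta_\gamma}$ fixes $\gamma$.
\end{lemma}
\begin{proof}
(a) Clearly $\bar\theta_\gamma\in\CN$. So $y=\theta_\gamma\bar\theta_\gamma\in G_{0+:r}$ normalizes $T_r$, and also its subgroup $T_0$ of semisimple elements. Then $[y,T_0]\subseteq T_0\cap G_{0+:r}=1$, which forces $y\in T_{0+:r}$. Now apply \eqref{dihedral}.

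(b) Let $\vt=\theta_\gamma$ and let $u\in G_r^\vt$ be unipotent. Choose a maximal unipotent subgroup $U'\subseteq G$ containing $\bar u$. The group $D=G_{0+:r}(U'\cap\bar\vt(U'))_0$ contains $u$ and is connected, unipotent and $\vt$-stable. The morphism
\begin{equation}\label{retract}
\rho(x)=x\,(x\inv\vt(x))^{1/2}
\end{equation}
retracts $D$ onto $D^\vt$. Thus $D^\vt$ is connected and fixes $\gamma$.
\end{proof}

For $\gamma\in Z$, the involution $\theta_\gamma$ acts on $\Phi$ through $\bar\theta_\gamma$. If $\theta_\gamma(\alpha)=-\alpha$, we define $c_\alpha(\gamma)\in k^\times$ by $\bar\theta_\gamma(u_\alpha(z))=u_{-\alpha}(c_\alpha(\gamma)z)$. Then
\begin{equation}\label{c}
c_\alpha(t\gamma)=\alpha(\bar t)^{-2}c_\alpha(\gamma)\qquad(t\in T_r).
\end{equation}

\section{The representations $\CR_{T_r}^{G_r}(\phi)$}\label{sec:DL}

\subsection{Howe factorization}
A Howe factorization \cite{Ka19} of the character $\phi$ of $T_r^F$ consists of $F$-stable Levi subgroups $T=G^{-1}\subseteq G^0\subsetneq\dots\subsetneq G^d=G$, integers $0=r_{-1}<r_0<\dots<r_{d-1}\le r_d\le r$, and characters $\phi_i$ of $(G^i_r)^F$ with $\phi=\prod_{i=-1}^d\phi_i|_{T_r^F}$. Here $\phi_i$ is trivial on $(G^i_{r_i+:r})^F$ and on $(G^i_\der)_r^F$. For $0\le i<d$ it is $(G^i,G^{i+1})$-generic of depth $r_i$, as defined in \cite[\S9]{Yu01}.

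Put $T^i=T\cap G^i_\der$ and fix a nontrivial character $\psi$ of $\BF_q$. We need only two consequences of the definition.
\begin{itemize}
\item[(H1)] For $0\le i\le d$, the character $\phi$ is trivial on $(T^i_{r_{i-1}+:r})^F$.
\item[(H2)] For $1\le i\le d$, it induces on $(T^i_{r_{i-1}:r}/T^i_{r_{i-1}+:r})^F=(\Lie T^i)^F$ the character $\psi\circ\xi_i$, where $\xi_i$ is a linear form defined over $\BF_q$. A root $\alpha\in\Phi_{G^i}$ satisfies $\xi_i(\mathrm d\alpha^\vee)=0$ if and only if $\alpha\in\Phi_{G^{i-1}}$.
\end{itemize}
Indeed, all factors other than $\phi_{i-1}$ are trivial on these groups. The last assertion expresses that $\phi_{i-1}$ is generic and trivial on $(G^{i-1}_\der)_r^F$.

For $\alpha\in\Phi_{G^i}\sm\Phi_{G^{i-1}}$ put $r_\alpha=r_{i-1}$, and put $\xi_\alpha=\xi_i(\mathrm d\alpha^\vee)\ne0$ if $i\ge1$. We call $\alpha$ \emph{even} if $r_\alpha$ is even; this includes the roots of $G^0$. For even $\alpha$ we set
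\[
x_\alpha(z)=u_\alpha(\varpi^{r_\alpha/2}z)\qquad(z\in k).
\]

\subsection{The groups $\CI_B$}
With $s_i=r_i/2$, the construction uses the $F$-stable groups
\begin{gather*}
\CK=G^0_r\,G^1_{s_0:r}\cdots G^d_{s_{d-1}:r},\qquad \CH=\CK\cap G_{0+:r},\\
\CT=\prod_{i=0}^dT^i_{r_{i-1}+:r},\qquad
\CE=\CT\prod_{\alpha\in\Phi}U^\alpha_{(r_\alpha/2)+:r},\qquad \CK^+=T_{0+:r}\,\CE.
\end{gather*}
For a Borel subgroup $B=TU$ with opposite $TU^-$, set
\[
\CI_B=(\CK\cap U_r)\,\CT\,(\CK^+\cap U^-_r)=(\CK\cap U_r)\,\CE.
\]
The structure of these groups is read off from the commutator relations. For integers $a,b\ge0$ these give $[T_{0+:r},U^\alpha_{a:r}]\subseteq U^\alpha_{a+1:r}$ and
\begin{align*}
[U^\alpha_{a:r},U^\beta_{b:r}]&\subseteq\textstyle\prod_{i,j\ge1}U^{i\alpha+j\beta}_{a+b:r}&&(\beta\ne-\alpha),\\
[U^\alpha_{a:r},U^{-\alpha}_{b:r}]&\subseteq U^\alpha_{2a+b:r}\,\alpha^\vee(1+\varpi^{a+b}\CO)\,U^{-\alpha}_{a+2b:r}&&(a+b>0),
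\end{align*}
where $r_{i\alpha+j\beta}\le\max(r_\alpha,r_\beta)$. Hence $[\CK,\CK^+]\subseteq\CE$, and $\CI_B$ is a unipotent group normalized by $T_r$, with $\CI_B\cap T_r=\CT$. Moreover
\begin{equation}\label{product}
\CI_B=\CE\prod_{\alpha\in\Phi_B\text{ even}}x_\alpha(k),\qquad
\CH=\CK^+\prod_{\alpha\notin\Phi_{G^0}\text{ even}}x_\alpha(k),
\end{equation}
in any order and with uniqueness of expression. For even $\alpha,\beta\notin\Phi_{G^0}$ we have
\begin{equation}\label{heis}
[x_\alpha(z),x_\beta(z')]\in
\begin{cases}\alpha^\vee(1+\varpi^{r_\alpha}zz')\,\CE&\text{if }\beta=-\alpha,\\ \CE&\text{otherwise.}\end{cases}
\end{equation}

\subsection{The variety $X$}
Fix a Borel subgroup $B\supseteq T$. In \cite{LN26} the $G^i$ are taken to be standard for $B$, but we do not need this. The groups $G_r^F$ and $T_r^F$ act by left and right multiplication on the affine variety
\[
X=\{x\in G_r;\ x\inv F(x)\in F\CI_B\}.
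\]
By definition, $\CR_{T_r}^{G_r}(\phi)$ is the $\phi$-isotypic part of $H_c^*(X)=\sum_i(-1)^iH^i_c(X,\ov\BQ_\ell)$.

Let $\CL(g,t)$ be the trace of $x\mapsto gxt$ on $H^*_c(X)$. We use two standard facts, for which see \cite[Proposition 3.3]{DL76} and its proof. First, $\CL(g,t)$ is an integer independent of the prime $\ell\ne p$; in particular it equals $\CL(g\inv,t\inv)$. Second, if $F^N$ preserves $X$ and $N\ge1$, then the trace of $x\mapsto gF^N(x)t$ on $H^*_c(X)$ is the number of its fixed points.

\section{The multiplicity formula}\label{sec:formula}

\subsection{The statement}\label{subsec:statement}
For $\gamma=wH^\circ\in Z$ put
\[
\Psi_\gamma=\Psi_w=\{\alpha\in\Phi_B\sm\Phi_{FB};\ \alpha\text{ is even and }\theta_w(\alpha)=-\alpha\}.
\]
For $w\in\Theta_{T_r}^F$ and $t\in(T_r^{\theta_w})^F$ define
\[
n_w=|\Psi_w|,\qquad\epsilon_w(t)=\prod_{\alpha\in\Psi_w}\alpha(\bar t).
\]
Each factor $\alpha(\bar t)$ is $\pm1$, and we regard it as an integer. If $n_w(t)$ factors are equal to $1$, then $\epsilon_w(t)=(-1)^{n_w+n_w(t)}$, which is the definition in \cite[\S4]{LN26}. Let $\Theta^F_{T_r,\phi}$ be the set of $w\in\Theta_{T_r}^F$ such that $\phi$ restricts to $\epsilon_w$ on $(T_r^{\theta_w})^F$.

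\begin{theorem}\label{formula}
With $H=G_r^\theta$ as above,
\[
\frac1{|H^F|}\sum_{h\in H^F}\tr(h;\CR_{T_r}^{G_r}(\phi))=\sum_{w\in T_r^F\backslash\Theta^F_{T_r,\phi}/H^F}(-1)^{n_w}.
\]
\end{theorem}

Neither side changes if $\theta$ is replaced by a $G_r^F$-conjugate, so the theorem also covers those involutions, as in \cite{LN26}. By Lemma \ref{basic}(a), each $w\in\Theta_{T_r}^F$ lies in $T_{0+:r}^F\bar wH^F$. Hence reduction modulo $\varpi$ identifies the index sets of Theorems \ref{formula} and \ref{main}, and the two statements are equivalent.

\subsection{Base change}\label{subsec:base}
The left side of Theorem \ref{formula} is the integer
\begin{equation}\label{m}
m=\frac1{|H^F|\,|T_r^F|}\sum_{h\in H^F,\ t\in T_r^F}\phi(t)\,\CL(h\inv,t).
\end{equation}
Regarding $\phi$ and $\psi$ as $\ov\BQ$-valued, we are therefore free to change $\ell$. Fix any prime $\ell\nmid6q|G_r^F|$ and an embedding $\ov\BQ\subseteq\ov\BQ_\ell$. We write $\equiv$ for congruence modulo the maximal ideal of $\ov\BZ_\ell$. As there are infinitely many such $\ell$, it suffices to show that the two sides of Theorem \ref{formula} are congruent.

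Let $e=4|T_0^F|$. For $N\ge1$ put $Q=q^N$, $\sigma=F^N$ and $\psi_Q=\psi\circ\tr_{\BF_Q/\BF_q}$. We fix $N$ so divisible that the following hold.
\begin{itemize}
\item[(N1)] The torus $T$ splits over $\BF_Q$, the $u_\alpha$ are defined over $\BF_Q$, and $e\ell$ divides $Q-1$.
\item[(N2)] The finitely many elements $-\xi_\alpha/2$ (for $r_\alpha>0$) and $c_\alpha(\gamma)$ (for $\gamma\in Z^F$, $\alpha\in\Psi_\gamma$) are squares in $\BF_Q$.
\item[(N3)] Every eigenvalue of $\sigma$ on every $H^i_c(X,\ov\BQ_\ell)$ is $\equiv1$.
\item[(N4)] For every character $\mu$ of $\BF_Q^\times$ with $\mu^e=1$, the Gauss sum $\tau(\mu)=\sum_{y\in\BF_Q^\times}\mu(y)\psi_Q(y)$ is $\equiv-1$.
\end{itemize}
To obtain (N3) and (N4), start from any $N$ satisfying (N1). The eigenvalues and the numbers $-\tau(\mu)$ are units of $\ov\BZ_\ell$, and they are raised to the $j$th power when $N$ is replaced by $jN$. For the Gauss sums this is the Hasse--Davenport relation \cite[Chapter 5]{LiNi}.

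Put $\Nm(t)=tF(t)\cdots F^{N-1}(t)$ for $t\in T_r$, and let $\chi=\phi\circ\Nm$ on $T_r^\sigma$. This character is $F$-invariant and has order prime to $\ell$. It satisfies (H1) and (H2) with $(\sigma,\psi_Q)$ in place of $(F,\psi)$. Over $\BF_Q$ each $T^i$ is a direct factor of $T^{i+1}$, so (H1) implies that $\chi$ is trivial on $\CT^\sigma$.

\subsection{Two traces}
To account for the components of $H$, we fix $h\in H^F$ and let $\sigma$ act on $Y$ by
\[
\sigma(gH^\circ)=F^N(g)hH^\circ.
\]
This map commutes with $F$ and has finitely many fixed points. It satisfies $\sigma(g\gamma)=\sigma(g)\sigma(\gamma)$ and $\theta_{\sigma\gamma}=\sigma(\theta_\gamma)$. For a Borel subgroup $B'\supseteq T$ define
\begin{align*}
V_{B'}&=\{f:Y^\sigma\to\ov\BZ_\ell;\ f(tu\gamma)=\chi(t)f(\gamma)\text{ for }t\in T_r^\sigma,\ u\in\CI_{B'}^\sigma\},\\
V&=\{f:Z^\sigma\to\ov\BZ_\ell;\ f(t\gamma)=\chi(t)f(\gamma)\text{ for }t\in T_r^\sigma\}.
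\end{align*}
These are free $\ov\BZ_\ell$-modules of finite rank. The rule $(Ff)(\gamma)=f(F\inv\gamma)$ gives maps $V_B\to V_{FB}$ and $V\to V$. Since $|\CI_{B'}^\sigma|$ is a power of $Q$, the intertwining operator
\[
(A_{B'}f)(\gamma)=\frac1{|\CI_{B'}^\sigma|}\sum_{u\in\CI_{B'}^\sigma}f(u\gamma)
\]
maps every $V_{B''}$ to $V_{B'}$. Let $\eta$ be the quadratic character of $\BF_Q^\times$, and put
\[
\delta(\gamma)=\prod_{\alpha\in\Psi_\gamma}\bigl(-\eta(c_\alpha(\gamma))\bigr)\qquad(\gamma\in Z^\sigma).
\]
By \eqref{c}, multiplication by $\delta$ preserves $V$. The proof of the next statement occupies \S\ref{sec:restriction} and \S\ref{sec:key}.

\begin{proposition}\label{key}
We have $\tr(A_BF;V_B)\equiv\tr(\delta F;V)$.
\end{proposition}

Both traces descend to $\BF_q$ by a single counting lemma. Let
\begin{align*}
W&=\{(a,u,\gamma)\in T_r\times\CI_B\times Y;\ F\gamma=au\gamma\},\\
\Omega&=\{(v,t)\in W\times T_r;\ \sigma v=t\cdot v\}.
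\end{align*}
Here $\sigma$ acts on $W$ componentwise, and $b\in T_r$ acts on $W$ and $\Omega$ by
\[
b\cdot(a,u,\gamma)=(F(b)b\inv a,\,bub\inv,\,b\gamma),\qquad b\cdot(v,t)=(b\cdot v,\,\sigma(b)b\inv t).
\]
We write the points of $\Omega$ as $\omega=(a,u,\gamma,t)$.

\begin{lemma}\label{shintani}
For every $T_r$-invariant function $\Delta:\Omega\to\BZ$,
\[
\frac1{|T_r^F|}\sum_{\omega\in\Omega,\ a=1}\phi(t)\Delta(\omega)=\frac1{|T_r^\sigma|}\sum_{\omega\in\Omega,\ t=1}\chi(a)\inv\Delta(\omega).
\]
\end{lemma}
\begin{proof}
On $\Omega$ we have $\sigma(a)a\inv=F(t)t\inv$, so $t\Nm(a)\inv\in T_r^F$. This element is constant on $T_r$-orbits. By Lang's theorem, each orbit meets $\{a=1\}$ in exactly one $T_r^F$-orbit and $\{t=1\}$ in exactly one $T_r^\sigma$-orbit. So both sides equal the sum of $\phi(t\Nm(a)\inv)\Delta(\omega)/|\mathrm{Stab}_{T_r}(\omega)|$ over $\omega\in T_r\backslash\Omega$.
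\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Let $m_h$ be the common value in Lemma \ref{shintani} for $\Delta=1$. We first evaluate it from the left side. By Lang's theorem for $H^\circ$, the map
\[
F(x)\longmapsto(1,\,F(x)\inv x,\,x\inv H^\circ)
\]
is a bijection from $(H^\circ)^F\backslash X$ onto the subset $\{a=1\}$ of $W$. For $t\in T_r^F$, it carries $x\mapsto h\inv\sigma(x)t$ to $v\mapsto t\inv\cdot\sigma v$. As $(H^\circ)^F$ acts freely on $X$, the number of fixed points of the latter map is the average of
\[
|\{x\in X;\ h_1\inv\sigma(x)t=x\}|\equiv\CL(h_1\inv,t)
\]
over $h_1\in h(H^\circ)^F$. The congruence follows from the trace formula and (N3), since $\sigma$ commutes with $G_r^F\times T_r^F$. Comparing with \eqref{m}, we get
\begin{equation}\label{average}
m\equiv\frac1{|H^F|}\sum_{h\in H^F}m_h.
\end{equation}

The right side of Lemma \ref{shintani} shows that $m_h$ is the trace of the operator which sends a function $f:Y^\sigma\to\ov\BQ_\ell$ to
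\[
\gamma\longmapsto\frac1{|T_r^\sigma|}\sum_{a\in T_r^\sigma,\ u\in\CI_B^\sigma}\chi(a)\inv f(F\inv(au\gamma)).
\]
This operator has image in $V_B\otimes\ov\BQ_\ell$, and on $V_B$ it is $|\CI_B^\sigma|A_BF$. Since $Q\equiv1$, Proposition \ref{key} gives $m_h\equiv\tr(\delta F;V)$.

Now define a second function on $\Omega$ by
\[
\Delta(\omega)=\prod_{\alpha\in\Psi_\gamma}\bigl(-\alpha(\bar t)\,c_\alpha(\gamma)^{(Q-1)/2}\bigr)\quad\text{if $u=1$ and $\gamma\in Z$},
\]
and $\Delta(\omega)=0$ otherwise. The product is $T_r$-invariant by \eqref{c}, and it equals $\delta(\gamma)$ when $t=1$. In particular it is always $\pm1$, and we regard it as an integer. As in the previous paragraph, the right side of Lemma \ref{shintani} for this $\Delta$ is $\tr(\delta F;V)$. On the left side we have $\gamma\in Z^F$, so $\sigma\gamma=\gamma h$ and (N2) applies. Thus
\[
m_h\equiv\frac1{|T_r^F|}\sum_{\substack{\gamma\in Z^F,\ t\in T_r^F\\ \gamma h=t\gamma}}\phi(t)\prod_{\alpha\in\Psi_\gamma}(-\alpha(\bar t)).
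\]
By Lang's theorem $Z^F=\Theta_{T_r}^F/(H^\circ)^F$. Let $\gamma=wH^\circ$ with $w\in\Theta^F_{T_r}$. The equation $\gamma h=t\gamma$ has $|(H^\circ)^F|$ solutions $h\in H^F$ if $\theta_w(t)=t$, and none otherwise. So \eqref{average} becomes
\begin{align*}
m&\equiv\frac1{|H^F|\,|T_r^F|}\sum_{w\in\Theta_{T_r}^F}(-1)^{n_w}\sum_{t\in(T_r^{\theta_w})^F}\phi(t)\epsilon_w(t)\\
&=\sum_{w\in\Theta^F_{T_r,\phi}}(-1)^{n_w}\frac{|(T_r^{\theta_w})^F|}{|H^F|\,|T_r^F|}.
\end{align*}
The last fraction is $|T_r^FwH^F|\inv$, which gives the required congruence.
\end{proof}

\section{A restriction result}\label{sec:restriction}

In this section $B=TU$ is any Borel subgroup containing $T$.

\begin{proposition}\label{restriction}
Restriction from $Y^\sigma$ to $Z^\sigma$ is an isomorphism $V_B\cong V$.
\end{proposition}

Until the end of the section, subsets of $G_r\rtimes\langle\theta\rangle$ and of $Y$ stand for their sets of $\sigma$-fixed points. Extend $\chi$ to the $p$-group $P=T_{0+:r}\CI_B$ by making it trivial on $\CI_B$. Its restriction to $\CK^+$ is $\CK$-invariant, because $[\CK,\CK^+]\subseteq\CE$. We say that $x\in G_r\theta$ \emph{inverts $\chi$ on} a subgroup $P'\subseteq P$ if $\chi(xax\inv)=\chi(a)\inv$ whenever $a$ and $xax\inv$ both lie in $P'$.

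\begin{lemma}\label{intertwining}
If $x\in G_r\theta$ inverts $\chi$ on $P$, then $x\in P\CN P$.
\end{lemma}
\begin{proof}
\emph{Step 1.} Assuming only that $x$ inverts $\chi$ on $\CK^+$, we show by descending induction on $i\ge0$ that
\[
\text{$\bar x$ normalizes $G^i$ and $x\in\CH\,G^i_{0+:r}\,\bar x$.}
\]
This is clear for $i=d$. Suppose it holds for some $i\ge1$. Left multiplication by $\CH$ affects neither the assumption nor the claim, so we may take $x=y\bar x$ with $y\in G^i_{0+:r}$. Put $M=G^{i-1}$, $D=G^i_\der$, $b=r_{i-1}$ and $s=b/2$. Then $x$ normalizes the subgroups $D_{b:r}\subseteq D_{s+:r}$ of $\CK^+$.

Extend $\xi_i$ to $\Lie D$ by zero on the root spaces. By (H1) and (H2), the character $\chi$ of $D_{b:r}$ is inflated from the character $\psi_Q\circ\xi_i$ of $D_{b:r}/D_{b+:r}=(\Lie D)(\BF_Q)$. On this quotient $x$ acts through $\bar x$, so $\bar x$ sends $\xi_i$ to $-\xi_i$. The connected stabilizer of $\xi_i$ in $G^i$ is generated by $T$ and the root subgroups it contains, and $U^\alpha$ fixes $\xi_i$ exactly when $\xi_i(\mathrm d\alpha^\vee)=0$. So this group is $M$, and $\bar x$ normalizes $M$.

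Let $J\subseteq\CE$ be generated by $D_{b+:r}$ and the $U^\alpha_{s+:r}$ with $\alpha\in\Phi_{G^i}\sm\Phi_M$. Under the equivariant isomorphism
\[
D_{s+:r}/D_{b+:r}\cong(\Lie D)(\BF_Q)\otimes(\varpi^{\lfloor s\rfloor+1})/(\varpi^{b+1}),
\]
it corresponds to the sum of the root spaces outside $M$. Hence $J$ is normalized by $M_r$ and by $\bar x$.

Suppose that $y=y_1y_2$ with $y_1\in G^i_{j:r}$ and $y_2\in M_{0+:r}$, where $1\le j<s$. Let $S\in\Lie G^i$ be the image of $y_1$ modulo $\varpi^{j+1}$, with root coordinates $S_\alpha$. The character $\chi$ is trivial on $J$, and hence on $xJx\inv=y_1Jy_1\inv$. For $\alpha\in\Phi_{G^i}\sm\Phi_M$ and $z\in\BF_Q$ we have $u_{-\alpha}(\varpi^{b-j}z)\in J$, so
\[
1=\chi([y_1,u_{-\alpha}(\varpi^{b-j}z)])=\psi_Q(\xi_\alpha S_\alpha z).
\]
Therefore $S_\alpha=0$. Thus $S\in\Lie M$, and we can change the factorization so that $y_1\in G^i_{j+1:r}$. Starting from $y_1=y$, we eventually reach $y_1\in G^i_{s:r}\subseteq\CH$. This proves the claim for $i-1$.

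\emph{Step 2.} The hypothesis of the lemma depends only on $PxP$. By Step 1, $x\in\CH\bar x$ and $\bar x$ normalizes every $G^i$. The Bruhat decomposition of $G^0$ gives $\bar x\in U'\CN U'$, where $U'=(U\cap G^0)_0\subseteq P$. So we may assume that $x=y\nu$, where $y\in\CH$ and $\nu\in\CN$ normalizes every $G^i$.

Then $\nu P\nu\inv=T_{0+:r}\CI_{B'}$ with $B'=\nu B\nu\inv$. By \eqref{product} we may further assume that $y=\prod x_\alpha(z_\alpha)$, where $\alpha$ runs over the even roots outside $\Phi_{G^0}\cup\Phi_B\cup\Phi_{B'}$. For such $\alpha$ and $z\in\BF_Q$, both $x_{-\alpha}(z)$ and $a=\nu\inv x_{-\alpha}(z)\nu$ lie in $\CI_B$. By \eqref{heis}, the element $xax\inv=[y,x_{-\alpha}(z)]\,x_{-\alpha}(z)$ lies in $P$, and
\[
1=\chi(a)\inv=\chi(xax\inv)=\psi_Q(\xi_\alpha z_\alpha z).
\]
Hence all $z_\alpha$ vanish and $x=\nu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{restriction}]
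For injectivity, we show that each $f\in V_B$ vanishes outside $PZ$. Suppose that $f(\gamma)\ne0$ and put $\vt=\theta_\gamma$. By Lemma \ref{basic}(b), $\chi$ is trivial on $P^\vt$. For $a\in P\cap\vt(P)$ and $\rho$ as in \eqref{retract}, we get $\chi(a)\chi(\vt(a))=\chi(\rho(a))^2=1$. So $\vt$ inverts $\chi$ on $P$, and $\vt\in P\nu P$ for some $\nu\in\CN$ by Lemma \ref{intertwining}. As $\bar\vt=\bar\vt\inv$, it follows from \eqref{bruhat} that $\nu=\nu\inv$. Some $P$-conjugate of $\vt$ lies in $P\nu$, so by \eqref{dihedral} $\vt$ is $P$-conjugate to $\nu$. Thus $\gamma\in PZ$.

For surjectivity, let $f\in V$. It is enough to show that $f(u\gamma)=f(\gamma)$ whenever $u\in\CI_B$ and $\gamma,u\gamma\in Z$. For then $f$ extends invariantly to $\CI_BZ$, and by zero to $Y$.

By symmetry we may assume $f(\gamma)\ne0$. After translating $\gamma$ by $T_{0+:r}$, we may also assume that $\vt=\theta_\gamma$ lies in $\CN$, by Lemma \ref{basic}(a). Then $\bar\theta_{u\gamma}=\bar u\vt\bar u\inv$ equals $\vt$ by \eqref{bruhat}. So Lemma \ref{basic}(a) gives $t\in T_{0+:r}$ with $v=t\inv u\in P^\vt$. As $v$ fixes $\gamma$,
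\[
f(u\gamma)=f(t\gamma)=\chi(v)\inv f(\gamma).
\]
The group $P\cap\vt(P)$ is generated by $T_{0+:r}$ and its intersections with the root groups $U^\alpha_r$. The character $\chi\cdot(\chi\circ\vt)$ is trivial on these intersections. It is also trivial on each $t'\in T_{0+:r}$, because $t'\vt(t')$ fixes $\gamma$ and $f(\gamma)\ne0$. Hence $\chi(v)^2=1$, and $\chi(v)=1$ since $v$ has odd order.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{sec:key}

For an even root $\alpha$ and a function $f$ on $Y^\sigma$, put
\[
(A_\alpha f)(\gamma)=Q\inv\sum_{z\in\BF_Q}f(x_\alpha(z)\gamma).
\]
For $\gamma\in Z^\sigma$ put $\rk(\gamma)=\dim T^{\bar\theta_\gamma}$ and
\[
\delta_\alpha(\gamma)=\begin{cases}-\eta(c_\alpha(\gamma))&\text{if }\theta_\gamma(\alpha)=-\alpha,\\ 1&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{rank-one}
Let $\alpha$ be even, let $B'\supseteq T$ be a Borel subgroup with $-\alpha\in\Phi_{B'}$, and let $\gamma\in Z^\sigma$. If $f\in V_{B'}$ vanishes at all $\gamma'\in Z^\sigma$ with $\rk(\gamma')>\rk(\gamma)$, then
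\[
(A_\alpha f)(\gamma)\equiv\delta_\alpha(\gamma)f(\gamma).
\]
\end{lemma}
\begin{proof}
Since $[\CK,T_{0+:r}]\subseteq\CE$, both sides transform by $\chi$ when $\gamma$ is translated by $T^\sigma_{0+:r}$. So by Lemma \ref{basic}(a) we may assume that $\vt=\theta_\gamma$ lies in $\CN$. The factor $Q\inv\equiv1$ can be ignored.

\emph{Case 1: $\vt(\alpha)\ne-\alpha$.} The cocharacter $\lambda=\alpha^\vee+\vt(\alpha^\vee)$ is fixed by $\vt$, so its image fixes $\gamma$. Since $\langle\alpha,\vt(\alpha^\vee)\rangle=\langle\vt(\alpha),\alpha^\vee\rangle$, we have $1\le\langle\alpha,\lambda\rangle\le4$. Let $\zeta\in\BF_Q^\times$ have order $\ell$ and put $t=\lambda(\zeta)$. Then $\chi(t)=1$, the element $\alpha(t)$ has order $\ell$, and
\[
f(x_\alpha(\alpha(t)z)\gamma)=f(tx_\alpha(z)\gamma)=f(x_\alpha(z)\gamma).
\]
So the terms with $z\ne0$ fall into groups of $\ell$ equal terms, and $(A_\alpha f)(\gamma)\equiv f(\gamma)$.

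\smallskip

From now on let $\vt(\alpha)=-\alpha$ and $c=c_\alpha(\gamma)\in\BF_Q^\times$. Then $\vt\circ\varphi_\alpha=\varphi_\alpha\circ\Ad\left(\begin{smallmatrix}0&1\\c&0\end{smallmatrix}\right)$. The centralizer $C$ of this matrix in $\SL_2$ is a torus, so $\varphi_\alpha(C_r)$ fixes $\gamma$. In particular $\alpha^\vee(-1)$ fixes $\gamma$. Hence for $\sigma$-fixed $y\in\CO^\times$, the point $\gamma_y=\alpha^\vee(\sqrt y)\gamma$ is well defined and lies in $Z^\sigma$. Whenever $y=1-cx^2$ is a unit,
\[
\begin{pmatrix}1&x\\0&1\end{pmatrix}
=\begin{pmatrix}1&0\\-cx/y&1\end{pmatrix}
\begin{pmatrix}\sqrt y&0\\0&1/\sqrt y\end{pmatrix}
\cdot\frac1{\sqrt y}\begin{pmatrix}1&x\\cx&1\end{pmatrix},
\]
and the last factor lies in $C_r$. For $x=\varpi^{r_\alpha/2}z$ with $z\in\BF_Q$, the first factor on the right maps into $\CI_{B'}^\sigma$. Therefore
\begin{equation}\label{iwasawa}
f(x_\alpha(z)\gamma)=f(\gamma_y)\qquad\text{if $y=1-\varpi^{r_\alpha}cz^2$ is a unit.}
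\end{equation}

\emph{Case 2: $\vt(\alpha)=-\alpha$ and $r_\alpha>0$.} Here $y$ is always a unit, with the $\sigma$-fixed square root $1-\frac12\varpi^{r_\alpha}cz^2+\cdots$. By (H2), (N2) and (N4),
\[
\sum_zf(x_\alpha(z)\gamma)=\sum_z\psi_Q(-\tfrac12\xi_\alpha cz^2)\,f(\gamma)=\eta(c)\tau(\eta)f(\gamma)\equiv-\eta(c)f(\gamma).
\]

\emph{Case 3: $\vt(\alpha)=-\alpha$ and $r_\alpha=0$.} Suppose first that $cz^2=1$. The element $g=u_{-\alpha}(-cz/2)u_\alpha(z)$ conjugates $\varphi_\alpha(C)$ onto $\alpha^\vee(\BG_m)$ and centralizes $\ker\alpha$. So $\theta_{g\gamma}$ fixes $\alpha^\vee(\BG_m)$ pointwise and agrees with $\vt$ on $\ker\alpha$. Thus $g\gamma\in Z^\sigma$ and $\rk(g\gamma)=\rk(\gamma)+1$, whence $f(x_\alpha(z)\gamma)=f(g\gamma)=0$.

The remaining terms are given by \eqref{iwasawa}. The function $y\mapsto f(\gamma_y)$ on $\BF_Q^\times$ is invariant under $e$th powers, and $\ell\nmid e$. So it is a $\ov\BZ_\ell$-linear combination of characters $\mu$ with $\mu^e=1$, and the coefficients add up to $f(\gamma_1)=f(\gamma)$. For each such $\mu$,
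\[
\sum_{cz^2\ne1}\mu(1-cz^2)=\sum_{y\ne1}\mu(1-y)+\eta(c)\sum_{y\ne0,1}\mu(1-y)\eta(y).
\]
The first sum on the right is $0$ or $Q-1$, hence $\equiv0$. The second is a Jacobi sum. It equals $\tau(\mu)\tau(\eta)/\tau(\mu\eta)$ if $\mu\ne\eta$, and $-\eta(-1)$ if $\mu=\eta$, see \cite[Chapter 5]{LiNi}. By (N4) and (N1) it is $\equiv-1$ in both cases. So again $(A_\alpha f)(\gamma)\equiv-\eta(c)f(\gamma)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
If $\alpha$ is not even, put $A_\alpha=\mathrm{id}$ and $\delta_\alpha=1$. Choose a minimal gallery $FB=B_0,B_1,\dots,B_n=B$ of Borel subgroups containing $T$, and let $\alpha_j$ be the unique root in $\Phi_{B_j}\sm\Phi_{B_{j-1}}$. Then $\alpha_1,\dots,\alpha_n$ are the distinct elements of $\Phi_B\sm\Phi_{FB}$, so $\delta=\prod_j\delta_{\alpha_j}$.

Given two Borel subgroups, order the first product in \eqref{product} so that their common roots come first. This shows that $A_{\alpha_j}$ agrees with $A_{B_j}$ on $V_{B_{j-1}}$, so that it maps $V_{B_{j-1}}$ to $V_{B_j}$. It also shows that
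\[
A_B=A_{\alpha_n}\cdots A_{\alpha_1}\quad\text{on }V_{FB}.
\]
Identify every $V_{B_j}$ with $V$ by Proposition \ref{restriction}. Write $V=\bigoplus_iV^i$, where $V^i$ consists of the functions supported on $\{\gamma;\ \rk(\gamma)=i\}$. The operator $F$ preserves each $V^i$. By Lemma \ref{rank-one}, each $A_{\alpha_j}$ is congruent to an operator which acts on $V^i$ as $\delta_{\alpha_j}$ plus a map into $\bigoplus_{i'<i}V^{i'}$. Hence
\[
\tr(A_BF;V_B)\equiv\tr(\delta_{\alpha_n}\cdots\delta_{\alpha_1}F;V)=\tr(\delta F;V).\qedhere
\]
\end{proof}

\begin{thebibliography}{HM08}

\bibitem[As83]{As83} T. Asai, \emph{On the zeta functions of the varieties $X(w)$ of the split classical groups and the unitary groups}, Osaka J. Math. 20 (1983), 21--32.

\bibitem[BV83]{BV83} D. Barbasch and D. Vogan, \emph{Weyl group representations and nilpotent orbits}, in: Representation theory of reductive groups, Progr. Math. 40, Birkh\"auser, 1983, 21--33.

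\bibitem[Da26]{Da26} S. Dagan, \emph{Lusztig families of distinguished representations for symmetric spaces}, arXiv:2611.35825.

\bibitem[DL76]{DL76} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976), 103--161.

\bibitem[DM85]{DM85} F. Digne and J. Michel, \emph{Fonctions $L$ des vari\'et\'es de Deligne-Lusztig et descente de Shintani}, M\'em. Soc. Math. France 20 (1985).

\bibitem[HM08]{HM08} J. Hakim and F. Murnaghan, \emph{Distinguished tame supercuspidal representations}, Int. Math. Res. Pap. 2008, no. 2.

\bibitem[Ka19]{Ka19} T. Kaletha, \emph{Regular supercuspidal representations}, J. Amer. Math. Soc. 32 (2019), 1071--1170.

\bibitem[LiNi]{LiNi} R. Lidl and H. Niederreiter, \emph{Finite fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem[LN26]{LN26} B. Liu and S. Nie, \emph{Symmetric spaces over a finite ring}, arXiv:2608.17765.

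\bibitem[Lu79]{Lu79} G. Lusztig, \emph{Some remarks on the supercuspidal representations of $p$-adic semisimple groups}, Proc. Sympos. Pure Math. 33, Part 1 (1979), 171--175.

\bibitem[Lu90]{Lu90} G. Lusztig, \emph{Symmetric spaces over a finite field}, in: The Grothendieck Festschrift III, Progr. Math. 88, Birkh\"auser, 1990, 57--81.

\bibitem[Lu04]{Lu04} G. Lusztig, \emph{Representations of reductive groups over finite rings}, Represent. Theory 8 (2004), 1--14.

\bibitem[LV83]{LV83} G. Lusztig and D. Vogan, \emph{Singularities of closures of $K$-orbits on flag manifolds}, Invent. Math. 71 (1983), 365--379.

\bibitem[MS98]{MS98} J. G. M. Mars and T. A. Springer, \emph{Hecke algebra representations related to spherical varieties}, Represent. Theory 2 (1998), 33--69.

\bibitem[Nie24]{Nie24} S. Nie, \emph{Decomposition of higher Deligne-Lusztig representations}, arXiv:2406.06430.

\bibitem[Re07]{Re07} M. Reeder, \emph{On the restriction of Deligne-Lusztig characters}, J. Amer. Math. Soc. 20 (2007), 573--602.

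\bibitem[Ro98]{Ro98} A. Roche, \emph{Types and Hecke algebras for principal series representations of split reductive $p$-adic groups}, Ann. Sci. \'Ecole Norm. Sup. (4) 31 (1998), 361--413.

\bibitem[Shi26]{Shi26} F. Shi, \emph{Twisted periods of Deligne--Lusztig characters on spherical varieties, shifted cotangent bundles, and twisted little Weyl groups}, arXiv:2612.42085.

\bibitem[Sh76]{Sh76} T. Shintani, \emph{Two remarks on irreducible characters of finite general linear groups}, J. Math. Soc. Japan 28 (1976), 396--414.

\bibitem[Sp85]{Sp85} T. A. Springer, \emph{Some results on algebraic groups with involutions}, Adv. Stud. Pure Math. 6 (1985), 525--543.

\bibitem[Yu01]{Yu01} J.-K. Yu, \emph{Construction of tame supercuspidal representations}, J. Amer. Math. Soc. 14 (2001), 579--622.

\end{thebibliography}

\end{document}
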